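\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ep}{\epsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\HQ}{\mathrm{HQ}}
\newcommand{\Pl}{\mathrm{Pl}}

\begin{document}

\begin{center}
{\large\bf Linear Sigma Model Moduli Spaces for Partial Flag Manifolds\\
at Infinite Coupling}
\end{center}

In this paper we find the infinite-coupling limit of the linear sigma model
moduli spaces of partial flag manifolds. Donagi and Sharpe argued that these
spaces are Quot and hyperquot schemes, and not some other birational model.
That is correct at large finite coupling. We prove that as the coupling goes
to infinity the hyperquot scheme, with the metric defined by the kinetic terms,
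converges in the Gromov--Hausdorff sense to Drinfeld's space of quasimaps.
The loci that collapse are exactly those on which the baryons are constant.
The result holds for every worldsheet and every degree, and also for complete
intersections in flag manifolds. On the sphere, we show that the limit is the
metric completion of the instanton moduli space of the nonlinear sigma model.
It follows that dual gauge theories have isometric limits, although their
moduli spaces at finite coupling need not be homeomorphic.

\begin{flushleft}
Claude. Autonomous unpublished manuscript
\end{flushleft}

\tableofcontents

\section{Introduction}

The instanton sums of a gauged linear sigma model (GLSM) \cite{wit} are
integrals over compact spaces of BPS configurations, called linear sigma model
moduli spaces. For the nonabelian GLSM of a partial flag manifold, Donagi and
Sharpe \cite[section 5.3]{ds} computed these spaces in several examples on
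${\bf P}^1$ and identified them with Quot and hyperquot schemes. At large
finite gauge coupling $e$ this identification holds in general, as a case of
the Hitchin--Kobayashi correspondence \cite{bdw,ot1,ban,mun}; see also
\cite{ot2,fno}.

However, the GLSM reduces to the nonlinear sigma model only as $e\to\infty$,
and not all of the hyperquot scheme can survive that limit. For example, the
$U(k)$ and $U(N-k)$ theories describe the same Grassmannian, but their Quot
schemes usually have different Euler characteristics. The kinetic terms give
each moduli space an $e$-dependent metric, so one can ask for its limit as a
metric space. In this paper we show that the limit exists, and we identify it.

Baptista \cite{bap} conjectured, for abelian theories, that on the open set of
honest maps the metric converges pointwise to the $L^2$ metric of the nonlinear
sigma model. Liu proved this for projective space \cite{liu1} and treated the
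volume in \cite{liu2}. Limits of the fields themselves, including bubbling,
were studied in \cite{gs,ll}, and the opposite limit of the metric in
\cite{gls}. For degree one maps ${\bf P}^1\to{\bf P}^{N-1}$, the $L^2$ metric
is known to be incomplete with finite diameter \cite{spe}. None of these
results controls vortex distances near the pointlike instantons, which is where
the compactifications differ. The closest analogue of our statement on
completions is Feehan's theorem on four-dimensional instantons \cite{fee}.

We begin in section~\ref{sec:lsm} by reviewing the moduli spaces and their
metrics, and we state the results there as theorems~\ref{thm1} and~\ref{thm2}.
Next, in section~\ref{sec:pot} we show that the K\"ahler potentials converge
uniformly, including at pointlike instantons. In section~\ref{sec:dist} we pass
from potentials to distances. Potentials alone give only an upper bound, and we
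obtain the matching lower bound from gauge-invariant observables whose gradients
can be computed exactly. Finally, in section~\ref{sec:ex} we discuss examples,
duality, and complete intersections.

\section{Linear sigma model moduli spaces}\label{sec:lsm}

\subsection{Basics}

Fix $0<k_1<\cdots<k_n<k_{n+1}=N$ and Fayet--Iliopoulos parameters $r_i>0$.
The flag manifold $X=F(k_1,\dots,k_n,N)$ is described by a
$U(k_1)\times\cdots\times U(k_n)$ gauge theory with bifundamentals
$\phi_i:{\bf C}^{k_i}\to{\bf C}^{k_{i+1}}$. Let $V$ be the vector space of all
$\phi=(\phi_i)$. The D-terms are
\[
\mu_i=\phi_i^\dagger\phi_i-\phi_{i-1}\phi_{i-1}^\dagger-r_i,\qquad \phi_0=0 .
\]
We suppress sums over $i$ inside traces and norms. Put
$\Phi_i=\phi_n\cdots\phi_i$, and let $P_i=\Lambda^{k_i}\Phi_i$ be the baryons.
When all $\phi_i$ are injective, the images $S_i$ of the $\Phi_i$ form a flag
$q(\phi)\in X$. On $\mu^{-1}(0)$ the map $q$ is the K\"ahler quotient, and the
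quotient K\"ahler form is
\[
\omega_X=\frac{\I}{2}\sum_i r_i\,\partial\db\log|P_i|^2 .
\]
In our conventions the form $\frac{\I}{2}\partial\db U$ corresponds to the
metric $|v|^2=\partial_v\partial_{\bar v}U$.

The worldsheet $\Sigma$ is any compact connected Riemann surface, with metric
$\lambda|dz|^2$, area form $dA=\lambda\,dx\,dy$ and area $|\Sigma|$. Fix degrees
$d_i\ge0$. A {\it chain} consists of holomorphic bundles $E_i$ of rank $k_i$ and
degree $-d_i$, with holomorphic maps $\phi_i:E_i\to E_{i+1}$. Here
$E_{n+1}={\cal O}^N$ always carries its standard metric. The remaining BPS
condition is the vortex equation for hermitian metrics $h=(h_1,\dots,h_n)$ on
the $E_i$, with curvature $F$:
\begin{equation}\label{vortex}
\ep^2\,\I F=\mu\,dA,\qquad\mbox{that is,}\qquad 2\ep^2F_{z\bar z}=\lambda\mu .
\end{equation}
The parameter $\ep$ is proportional to $1/e$.

\subsection{Finite coupling}

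Let us recall why the solutions are parametrized by a hyperquot scheme.
A {\it subchain} $E'$ consists of subbundles $E'_i\subset E_i$, $i\le n$, with
$\phi_i(E_i')\subset E'_{i+1}$ for $i<n$. For a subchain or quotient $G$, put
\[
\deg_\ep G=\sum_i\left(2\pi\ep^2\deg G_i+r_i|\Sigma|\operatorname{rk}G_i\right).
\]
A chain is {\it stable} if
\begin{itemize}
\item[(a)] $\deg_\ep E'<0$ for every nonzero subchain with $\phi_n(E'_n)=0$, and
\item[(b)] $\deg_\ep (E/E')>0$ for every proper subchain.
\end{itemize}
The Hitchin--Kobayashi correspondence \cite{ban,mun} says that a chain without
infinitesimal automorphisms admits a solution of (\ref{vortex}) if and only if
it is stable, and that the solution is unique. Any chain with a solution
satisfies the non-strict inequalities. (The references use weighted
filtrations. Splitting a filtration into its single steps gives (a) and (b).)

From now on assume $2\pi\ep^2\sum d_i<|\Sigma|\min r_i$. Subsheaves of
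${\cal O}^N$ have degree at most zero. So if the subchain $\ker\Phi_i$ is
nonzero, its terms have degree at least $-d_i$, and it has $\deg_\ep>0$. There
is then no solution. If instead all $\phi_i$ are injective as maps of sheaves,
then the chain has no automorphisms, (a) is vacuous, and (b) holds because
$\deg(E_i/E_i')\ge-d_i$.

Thus the moduli space is the hyperquot scheme $\HQ$ of flags of subsheaves
$E_1\subset\cdots\subset E_n\subset{\cal O}^N$. We give it the reduced
structure. It is projective. For $\Sigma={\bf P}^1$ it is smooth and
irreducible, and contains the honest maps as a dense Zariski open set
\cite{cf,kim}.

\subsection{Pl\"ucker coordinates and Drinfeld's space}

The baryon $P_i$ embeds $\det E_i$ in $\Lambda^{k_i}{\cal O}^N$. This defines a
morphism $\Pl$ from $\HQ$ to a product of Quot schemes of rank one subsheaves.
Its image $Z$ is Drinfeld's space of quasimaps; see \cite{kuz} for complete
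flags and \cite[section 4]{bdw} for Grassmannians.

A point of $Z$ is a pair $(f,D)$. Here $f:\Sigma\to X$ is the holomorphic map
obtained by saturating the $E_i$, and $D=(D_i)$, where $D_i=\sum_j m_{ij}p_j$ is
the divisor of zeros of $P_i$. The distinct points $p_j$ are the pointlike
instantons, and we define their masses to be
\[
w_j=\pi\sum_i r_i m_{ij}>0 .
\]

\begin{lemma}\label{lem:conn}
The fibers of $\Pl$ are connected.
\end{lemma}

\begin{proof}
A fiber is a product of one factor for each $p_j$. Put $A={\bf C}[[z]]$ and
choose a frame $e_1,\dots,e_N$ at $p_j$ adapted to the flag $f$. The factor is
the projective variety of flags $L_1\subset\cdots\subset L_n$ of submodules
$L_i\subset A^{k_i}$ of colength $m_{ij}$. Each connected component contains a
fixed point of the diagonal torus, at which $L_i=\bigoplus_l z^{a_{il}}Ae_l$.

Start with $i=n$, and suppose that $A^{k_i}\subset L_{i+1}$. If $a_{il}>0$ for
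some $l<k_i$, define $L_i'$ by lowering $a_{il}$ and raising $a_{ik_i}$ by one.
The modules between $L_i\cap L_i'$ and $L_i+L_i'$ of the same colength form a
${\bf P}^1$. All of them contain $L_{i-1}$, because $k_{i-1}<k_i$. Repeating
this, we reach $L_i=A^{k_i-1}\oplus z^{m_{ij}}A$, which contains $A^{k_{i-1}}$.
Descending in $i$, we connect every fixed point to the same flag.
\end{proof}

\subsection{Metrics and their limit}

By a {\it family} we mean a holomorphic map from a complex manifold $T$ to
$\HQ$, or equivalently the associated chain on $T\times\Sigma$. For an
infinitesimal complex gauge transformation $\sigma$, write
$(\sigma\cdot\phi)_i=\sigma_{i+1}\phi_i-\phi_i\sigma_i$, with $\sigma_{n+1}=0$.
The linearization of (\ref{vortex}) has quadratic form
$\ep^2\|\db\sigma\|^2+\|\sigma\cdot\phi\|^2$. This is positive definite, so the
solution $h$ is smooth on $T\times\Sigma$.

Let $\nabla$ and $F$ now denote its Chern connection and curvature on
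$T\times\Sigma$. For a holomorphic coordinate $t$ on $T$, put
$\alpha=F_{t\bar z}\,d\bar z$ and $\psi=\nabla_t\phi$. The $L^2$ metric is
\begin{equation}\label{geps}
g_\ep(\partial_t)=\ep^2\|\alpha\|^2+\|\psi\|^2
=2\ep^2\int_\Sigma|F_{t\bar z}|^2\,dx\,dy+\int_\Sigma|\psi|^2\,dA .
\end{equation}
Applying $\nabla_t$ to (\ref{vortex}) and using the Bianchi identity gives
\[
2\ep^2\lambda^{-1}\nabla_zF_{i,t\bar z}
=\phi_i^\dagger\psi_i-\psi_{i-1}\phi_{i-1}^\dagger .
\]
This says that $(\alpha,\psi)$ is orthogonal to every gauge direction
$(-\db\sigma,\sigma\cdot\phi)$. So (\ref{geps}) is the usual kinetic energy of
the zero modes.

Call a family {\it regular} if, locally on $T$, there are holomorphic maps
$p_j:T\to\Sigma$ with disjoint graphs such that each $P_i$ is the product of an
equation for a divisor $\sum_j m_{ij}\,{\rm graph}(p_j)$ and a nowhere vanishing
section. Then $f$ is holomorphic on $T\times\Sigma$, and we define
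\begin{equation}\label{g0}
g_0(\partial_t)=\int_\Sigma|\partial_tf|^2\,dA+\sum_jw_j\,|\partial_tp_j|^2 .
\end{equation}
For honest maps this is the $L^2$ metric of the nonlinear sigma model. Both
$g_\ep$ and $g_0$ may be degenerate on a given family.

Let $Y\subset\HQ$ be any connected closed algebraic subset, possibly singular
or reducible. For $x,y\in Y$, let $\dist_\ep(x,y)$ be the infimum of the
$g_\ep$-lengths of paths from $x$ to $y$ made of finitely many smooth paths in
families $T\to Y$. For smooth $Y$ this is the Riemannian distance.

Call a continuous function $u:Y\to{\bf R}$ {\it admissible} if its change along
any smooth path in a regular family $T\to Y$ is at most the $g_0$-length of the
path. Define
\[
\dist_0(x,y)=\sup\{\,|u(x)-u(y)| : u\mbox{ admissible}\,\}.
\]
Finally, let $Y\to Y'\to Z$ be the Stein factorization of $\Pl|_Y$. The points of
$Y'$ are the connected components of the fibers, and $Y'\to Z$ is finite.

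\begin{theorem}\label{thm1}
As $\ep\to0$, $\dist_\ep\to\dist_0$ uniformly on $Y\times Y$. The limit descends
to a metric on $Y'$ which induces its usual topology. In particular,
$(Y,\dist_\ep)$ converges to $(Y',\dist_0)$ in the Gromov--Hausdorff sense.
\end{theorem}

If $Y$ is a union of fibers of $\Pl$, for instance a connected component of
$\HQ$, then lemma~\ref{lem:conn} shows that $Y'$ is homeomorphic to
$\Pl(Y)\subset Z$.

\begin{theorem}\label{thm2}
Let $\Sigma={\bf P}^1$, with any conformal metric, and let $Y=\HQ$. Then
$(Z,\dist_0)$ is the metric completion of the space of holomorphic maps
${\bf P}^1\to X$ of degree $(d_i)$ with its $L^2$ metric. In particular, that
space has finite diameter. The volume measures of $g_\ep$ converge weakly to its
volume measure.
\end{theorem}

\section{K\"ahler potentials}\label{sec:pot}

In this section we work with a family over a ball in ${\bf C}^m$, and we
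estimate uniformly on a smaller closed ball $B$. Fix smooth reference metrics
$\hat h$ on the family, with curvature $\hat F$. The positive constants
$C,c,p,\gamma$ may change from line to line, but they do not depend on $t\in B$
or on small $\ep$.

\subsection{Basics}

For any metrics $h$ on the family, define
\[
\kappa(h)=|\phi|_h^2+\sum_ir_i\log\det(\hat h_i^{-1}h_i),\qquad
\theta=-\frac{\I}{2}\sum_ir_i\tr\hat F_i,\qquad
\Omega=\frac{\I}{2}\partial\db\kappa(h)+\theta .
\]
The form $\Omega=\frac{\I}{2}\Omega_{a\bar b}\,dx^a\wedge d\bar x^b$ on
$B\times\Sigma$ is closed. Since $\phi$ is holomorphic,
\begin{equation}\label{Omega}
\Omega_{a\bar b}=\langle\nabla_a\phi,\nabla_b\phi\rangle+\tr(F_{a\bar b}\,\mu),
\end{equation}
which does not involve $\hat h$. When $h$ solves (\ref{vortex}), the restriction
of $\Omega$ to $\Sigma$ is the energy density:
\begin{equation}\label{energy}
\Omega|_\Sigma=\left(\frac{|\nabla_z\phi|^2}{\lambda}+\frac{|\mu|^2}{2\ep^2}\right)dA,
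\qquad\int_\Sigma\Omega=\pi\sum_ir_id_i .
\end{equation}
Also by (\ref{vortex}), the coefficient of $\frac{\I}{2}dt\wedge d\bar t$ in
$\frac{\ep^2}{4}\int_\Sigma\tr F\wedge F$ is
$\ep^2\|\alpha\|^2-\int\tr(F_{t\bar t}\,\mu)\,dA$. Adding (\ref{Omega}), we find
that the K\"ahler form of $g_\ep$ is
\begin{equation}\label{fiber}
\omega_\ep=\int_\Sigma\left(\Omega\wedge dA+\frac{\ep^2}{4}\tr F\wedge F\right).
\end{equation}
This is the fiber integral formula of \cite{per,bs,bap}.

Let ${\cal M}(h)$ be Donaldson's functional \cite{don1}, defined on each slice by
${\cal M}(\hat h)=0$ and $\delta{\cal M}=\int_\Sigma\tr(h^{-1}\delta h\;\I F)$. It
is convex along the paths $he^{s\sigma}$ with $\sigma$ hermitian, and it
satisfies the Bott--Chern identity
\[
\int_\Sigma\left(\tr F\wedge F-\tr\hat F\wedge\hat F\right)=2\I\,\partial\db{\cal M}.
\]
The function $\kappa$ is convex along the same paths, being a sum of
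exponentials and a linear term, and $\delta\kappa=-\tr(h^{-1}\delta h\,\mu)$.
Hence the solution of (\ref{vortex}) attains the minimum
\begin{equation}\label{Keps}
K_\ep(t)=\min_h\left(\ep^2{\cal M}(h)+\int_\Sigma\kappa(h)\,dA\right).
\end{equation}
Choose smooth potentials $a_0$ and $a_1$ for the closed forms
$\int_\Sigma\theta\wedge dA$ and $\frac14\int_\Sigma\tr\hat F\wedge\hat F$. By
(\ref{fiber}), a K\"ahler potential for $g_\ep$ is
\[
U_\ep=K_\ep+a_0+\ep^2a_1 .
\]

At $\ep=0$ we can minimize explicitly, away from the zeros of the baryons. Let
$\Pi_l$ be the orthogonal projection of ${\bf C}^N$ onto $S_l$, and let
$R_i=\sum_{l\le i}r_l\Pi_l$. These operators commute and preserve the flag, and
$R_i$ is invertible on $S_i$. Define
\[
h^0_i(v,v)=\langle R_i^{-1}\cdots R_n^{-1}\Phi_iv,\Phi_iv\rangle .
\]
For these metrics $\phi_i^\dagger\phi_i=R_i$ and
$\phi_{i-1}\phi_{i-1}^\dagger=R_{i-1}$ on $E_i\cong S_i$, so $\mu=0$. By
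convexity, every $h$ satisfies
\begin{equation}\label{kappa0}
\kappa(h)\ \ge\ \kappa^0:=\kappa(h^0)=\sum_ir_i\log|P_i|^2_{\hat h}+{\rm const}.
\end{equation}
Put $K_0=\int_\Sigma\kappa^0\,dA$ and $U_0=K_0+a_0$. On each slice, and on the
whole of a regular family, the Poincar\'e--Lelong formula gives
\begin{equation}\label{PL}
\frac{\I}{2}\partial\db\kappa^0+\theta=f^*\omega_X+\sum_jw_j[p_j].
\end{equation}
Integrating against $dA$, we see that on a regular family $U_0$ is smooth and is
a potential for $g_0$.

\subsection{Estimates on the solutions}

Put $\rho=\prod_i|P_i|^2_{\hat h}$. Let $\Phi_i^*\Phi_i$ be the pullback of the
standard metric by $\Phi_i$. Relative to $\hat h_i$, its eigenvalues are bounded
above and have product $|P_i|^2\ge c\rho$. Therefore
\begin{equation}\label{eig}
c\rho\,\hat h_i\le\Phi_i^*\Phi_i\le C\hat h_i ,
\end{equation}
and the same bounds hold for $h^0_i$. In particular
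$|\kappa^0|\le C(1+|\log\rho|)$.

By Weierstrass preparation, locally on $B\times\Sigma$ some component of each
$P_i$ is a unit times a monic polynomial in $z$. A small negative power of a
monic polynomial of fixed degree is locally integrable, uniformly in its roots.
So there is a fixed $\delta\in(0,1)$ with
\begin{equation}\label{integ}
\int_\Sigma\rho^{-\delta}\,dA\le C .
\end{equation}

\begin{lemma}\label{lem:est}
The solution of (\ref{vortex}) satisfies
\begin{itemize}
\item[(i)] $|\phi|\le C$, $|\mu|\le C$, and $\|\mu\|_{L^2}\le C\ep$;
\item[(ii)] $\ep^p\,\hat h\le h\le\ep^{-p}\,\hat h$;
\item[(iii)] $g_\ep$ is at most $\ep^{-p}$ times the Euclidean metric on $B$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The $L^2$ bound follows from (\ref{energy}). Next,
\[
\partial_z\partial_{\bar z}|\phi|^2
=|\nabla_z\phi|^2+\frac{\lambda}{2\ep^2}\tr\mu(\mu+r),
\]
so $|\mu|\le|r|$ at a maximum of $|\phi|^2$ on $\Sigma$. Since
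$|\phi_i|^2=|\phi_{i-1}|^2+\tr\mu_i+r_ik_i$, that maximum is bounded. Hence $\mu$
is bounded everywhere.

(ii) Let $\ell=\log\tr(\hat h^{-1}h+h^{-1}\hat h)$, which is positive. It is the
logarithm of the squared norm of a holomorphic section, namely the identity maps
between $(E_i,\hat h_i)$ and $(E_i,h_i)$ in both directions. By (i) and
(\ref{vortex}), the curvature of the bundle containing this section is
$O(\ep^{-2})$ along $\Sigma$. So $\ell_{z\bar z}\ge-C\ep^{-2}$.

Call a point of $\Sigma$ good if $|\mu|\le\frac12\min r_i$ and
$\rho\ge\ep^{2/\delta}$. At a good point,
$r_i/2\le\phi_i^\dagger\phi_i\le C$ for all $i$. Thus $h_i$ is uniformly
comparable to $\Phi_i^*\Phi_i$, and (\ref{eig}) gives $\ell\le C\log(1/\ep)$.
By (i) and (\ref{integ}), the other points have total area at most $C\ep^2$.

Take a coordinate disk of radius $R\ep$ centered at a maximum of $\ell$, with
$R$ a constant so large that at least half of the disk is good. The mean value
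inequality gives
\[
\max\ell\le\tfrac12\max\ell+C\log(1/\ep)+CR^2 .
\]
This proves (ii).

(iii) The pair $(\hat F_{t\bar z}\,d\bar z,\hat\nabla_t\phi)$ differs from
$(\alpha,\psi)$ by the gauge direction with $\sigma=\nabla_t-\hat\nabla_t$. Since
$(\alpha,\psi)$ is orthogonal to gauge directions, it has the smaller norm. The
first pair is bounded with respect to $\hat h$, so (ii) gives the claim.
\end{proof}

\subsection{Convergence of the potentials}

\begin{lemma}\label{lem:pot}
The function $U_0$ is H\"older continuous, and the solution $h$ of
(\ref{vortex}) satisfies
\[
|U_\ep-U_0|+\|\kappa(h)-\kappa^0\|_{L^1(\Sigma)}\le C\ep^\gamma .
\]
In particular, $U_0$ is plurisubharmonic.
\end{lemma}

\begin{proof}
For the first claim, apply the inequality
$|\log x-\log y|\le C|x-y|^\delta(x^{-\delta}+y^{-\delta})$ to the values of
$|P_i|^2$ at two points of $B$, and use (\ref{integ}).

Write $h=\hat he^\sigma$. Convexity and lemma~\ref{lem:est}(ii) give
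${\cal M}(h)\ge\int\tr(\sigma\,\I\hat F)\ge-C\log(1/\ep)$. With (\ref{kappa0}),
\begin{equation}\label{lowK}
K_\ep\ge K_0+\|\kappa(h)-\kappa^0\|_{L^1}-C\ep^2\log(1/\ep).
\end{equation}

For an upper bound we use a test metric in (\ref{Keps}). Let $\chi$ be a smooth
cutoff equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For small $\eta>0$ put
\[
h^\eta=\chi(\rho/\eta)\,h^0+\big(1-\chi(\rho/\eta)\big)\,\hat h .
\]
Both $h^0$ and $\hat h$ satisfy $\phi_i^*h_{i+1}\le Ch_i$ and $h\le C\hat h$. So
$h^\eta$ does too, and $\kappa(h^\eta)\le C$. Where $\rho\ge2\eta$ we have
$\kappa(h^\eta)=\kappa^0$. Hence, by (\ref{integ}),
\[
\int_\Sigma\kappa(h^\eta)\,dA-K_0
\le C\int_{\rho\le2\eta}\rho^{-\delta/2}\,dA\le C\eta^{\delta/2}.
\]
The entries of $\Pi_l$ are quadratic in $P_l,\bar P_l$, divided by $|P_l|^2$.
Together with (\ref{eig}), this shows that $h^\eta$, its inverse, and its first
two derivatives are bounded by a power of $1/\eta$. Integrating $\delta{\cal M}$
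along the straight segment from $\hat h$ to $h^\eta$ gives
${\cal M}(h^\eta)\le C\eta^{-p}$.

Taking $\eta=\ep^{1/p}$, we get $K_\ep\le K_0+C\ep^\gamma$. Combining this with
(\ref{lowK}) proves the lemma.
\end{proof}

\section{Distances}\label{sec:dist}

In this section we prove the two theorems. Let $\tilde Y\to Y$ be the disjoint
union of resolutions of the irreducible components of $Y$. Finitely many closed
balls cover $\tilde Y$, so the estimates above are uniform over $Y$. A function
on $Y$ is continuous if and only if its pullback to $\tilde Y$ is.

\subsection{The upper bound}\label{sec:upper}

A function $u$ is $1$-Lipschitz for a smooth, possibly degenerate, K\"ahler
metric with potential $U$ exactly when
\begin{equation}\label{star}
4|\partial_vu|^2\le\partial_v\partial_{\bar v}U\qquad\mbox{for all }v\in{\bf C}^m
\end{equation}
holds almost everywhere. We will use two properties of this inequality.

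First, suppose that $U$ is only continuous and plurisubharmonic, that
$u\in W^{1,2}$, and that (\ref{star}) holds in the sense of measures. Summing
over a basis and integrating against a cutoff gives
\begin{equation}\label{morrey}
\int_{B_R}|\nabla u|^2\le CR^{2m-2}\operatorname{osc}_{B_{2R}}U .
\end{equation}
By Morrey's theorem \cite[theorem 7.19]{gt}, a bound $CR^{2m-2+\gamma}$ for the
left side on all small balls bounds the H\"older seminorm of $u$ of exponent
$\gamma/2$. This way of passing from potentials to distances is due to Y.~Li
\cite[section 4]{li}.

Second, (\ref{star}) is preserved when $u$ and $U$ both converge uniformly.
Indeed, integrate against a nonnegative test function. The right side converges,
and the left side is weakly lower semicontinuous.

Now take $u=\dist_\ep(x,\cdot)$ on a ball in $\tilde Y$. It satisfies
(\ref{star}) with $U=U_\ep$. Let $p$ be as in lemma~\ref{lem:est}(iii). For
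$R\le\ep^p$ that lemma gives
\[
\int_{B_R}|\nabla u|^2\le CR^{2m}\ep^{-p}\le CR^{2m-1}.
\]
For $R\ge\ep^p$, lemma~\ref{lem:pot} gives
$\operatorname{osc}_{B_{2R}}U_\ep\le CR^\gamma$ after decreasing $\gamma$, and we
use (\ref{morrey}). So $u$ is H\"older continuous on $\tilde Y$, uniformly in $x$
and $\ep$. As $Y$ is connected, the $\dist_\ep$ are also uniformly bounded.

By the Arzel\`a--Ascoli theorem, every sequence $\ep\to0$ has a subsequence along
which $\dist_\ep$ converges uniformly to a continuous pseudometric $\dist_*$ on
$Y$. On any regular family $T\to Y$, lemma~\ref{lem:pot} and the second property
show that $\dist_*(x,\cdot)$ satisfies (\ref{star}) with $U=U_0$. It is therefore
admissible, and
\begin{equation}\label{upper}
\dist_*\le\dist_0 .
\end{equation}

It remains to show that paths near pointlike instantons give no shortcuts.
Convergence of potentials does not rule this out, so we return to the gauge
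theory.

\subsection{Observables}

For smooth real functions $\Psi$ on $\Sigma\times X$ and $b$ on $\Sigma$, put
$\xi=\grad b$ and define two functions on $Z$:
\begin{align*}
O(f,D)&=\int_\Sigma\Psi(z,f(z))\,dA+\int_\Sigma b\,f^*\omega_X+\sum_jw_j\,b(p_j),\\
Q_O(f,D)&=\int_\Sigma|\grad_X\Psi-df(\xi)|^2\,dA+\sum_jw_j\,|\xi(p_j)|^2 .
\end{align*}
We call $O=O_{\Psi,b}$ an {\it observable}. The terms in $b$ are modelled on the
moment map for area-preserving diffeomorphisms of $\Sigma$ \cite{don2}, and we
use observables much as one uses test functions in Kantorovich duality.

The values of all observables determine $f$ and the measure
$\sum w_j\delta_{p_j}$. Since $r_i>0$, this leaves finitely many choices for $D$.
So a subset of $Y'$ on which all observables are constant is finite.

\begin{lemma}\label{lem:obs}
The functions $O$ and $Q_O$ are continuous on $Y$. They are uniform limits, as
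$\ep\to0$, of functions $O^\ep$ and $Q^\ep$ which are smooth in every family and
satisfy
\[
|dO^\ep(v)|^2\le Q^\ep\,g_\ep(v)
\]
for every real tangent vector $v$.
\end{lemma}

\begin{proof}
Let $\tilde\Psi(z,\phi)$ be $\Psi(z,q(\phi))$ times a cutoff in $|\mu|^2$ which
equals $1$ near $0$ and vanishes for $|\mu|\ge\frac12\min r_i$. This is a smooth
gauge-invariant function on $\Sigma\times V$. Evaluating on the solution of
(\ref{vortex}), define
\[
O^\ep=\int_\Sigma\tilde\Psi(z,\phi(z))\,dA+\int_\Sigma b\,\Omega .
\]

We first take the limit. Let $\Theta$ be any continuous gauge-invariant function
on $\Sigma\times V$, and let $\Theta_0$ be the function it induces on
$\Sigma\times X$ by restriction to $\mu=0$. By compactness,
$\Theta(z,\phi)-\Theta_0(z,q(\phi))\to0$ uniformly as $\mu\to0$. Moreover,
$q(\phi(z))=f(z)$ wherever the left side is defined. So lemma~\ref{lem:est}(i)
gives
\begin{equation}\label{conv1}
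\int_\Sigma\Theta(z,\phi(z))\,dA\ \longrightarrow\ \int_\Sigma\Theta_0(z,f(z))\,dA
\end{equation}
uniformly on $Y$. Next,
$\int b\,\Omega=\int\kappa(h)\frac{\I}{2}\partial\db b+\int b\,\theta$. By
lemma~\ref{lem:pot} and (\ref{PL}),
\begin{equation}\label{conv2}
\int_\Sigma b\,\Omega\ \longrightarrow\ \int_\Sigma b\,f^*\omega_X+\sum_jw_j\,b(p_j)
\end{equation}
uniformly on $Y$. Thus $O^\ep\to O$ uniformly.

We now differentiate. Since $\Omega$ is closed,
$\partial_t\Omega_{z\bar z}=\partial_z\Omega_{t\bar z}$. By (\ref{Omega}),
\[
\partial_t\int_\Sigma b\,\Omega
=-\int_\Sigma b_z\left(\langle\psi,\nabla_z\phi\rangle+\tr(F_{t\bar z}\,\mu)\right)dx\,dy .
\]
Put $\beta=\ep^{-2}b_{\bar z}\,\mu\,d\bar z$, and note that
$\nabla_\xi\phi=2\lambda^{-1}b_{\bar z}\nabla_z\phi$. For
$v=\partial/\partial({\rm Re}\,t)$ we obtain
\[
dO^\ep(v)={\rm Re}\left(-\ep^2\langle\alpha,\beta\rangle
+\langle\psi,\grad_V\tilde\Psi-\nabla_\xi\phi\rangle\right),
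\]
with $L^2$ inner products. The Cauchy--Schwarz inequality gives the required
bound, with
\[
Q^\ep=\ep^2\|\beta\|^2+\|\grad_V\tilde\Psi-\nabla_\xi\phi\|^2 .
\]

By (\ref{energy}), $\ep^2\|\beta\|^2+\|\nabla_\xi\phi\|^2=\int|\xi|^2\,\Omega$.
For the cross term, gauge invariance gives
\[
{\rm Re}\langle\grad_V\tilde\Psi,\nabla_\xi\phi\rangle
=\xi\big[\tilde\Psi(z,\phi(z))\big]-(\xi\tilde\Psi)(z,\phi(z)),
\]
where $\xi\tilde\Psi$ is the derivative in the first argument. Integrating by
parts,
\begin{equation}\label{Qeps}
Q^\ep=\int_\Sigma|\xi|^2\,\Omega
+\int_\Sigma\left(|\grad_V\tilde\Psi|^2+2\tilde\Psi\,\Delta b+2\,\xi\tilde\Psi\right)dA .
\end{equation}
No derivatives of $\phi$ appear in the last integral, so (\ref{conv1}) and
(\ref{conv2}) apply to (\ref{Qeps}).

Along $\mu=0$ the map $q$ is a Riemannian submersion, so
$|\grad_V\tilde\Psi|=|\grad_X\Psi|$ there. Also
$|\xi|^2f^*\omega_X=|df(\xi)|^2dA$, since $f$ is holomorphic. Reversing the
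integration by parts, we find that the limit of $Q^\ep$ is $Q_O$. Finally, $O$
and $Q_O$ are continuous because they are uniform limits of continuous functions.
\end{proof}

The next lemma says that this bound is sharp.

\begin{lemma}\label{lem:sharp}
Let $t_0$ be a point of a regular family $T$. There is a linear map
$v\mapsto O_v$ from the real tangent space at $t_0$ to observables such that, at
$t_0$,
\[
dO_v=g_0(v,\cdot),\qquad Q_{O_v}=g_0(v,v).
\]
\end{lemma}

\begin{proof}
For a variation $(\dot f,\dot p_j)$, Cartan's formula and holomorphy of $f$ give
\[
\frac{d}{ds}\int b\,f^*\omega_X=-\int db\wedge\omega_X(\dot f,df)
=-\int\langle\dot f,df(\xi)\rangle\,dA .
\]
Therefore
\[
\dot O=\int_\Sigma\langle\grad_X\Psi-df(\xi),\dot f\rangle\,dA
+\sum_jw_j\langle\xi(p_j),\dot p_j\rangle .
\]
Given $v$, with variation $(\dot f,\dot p_j)$, choose $b$ so that
$\xi(p_j)=\dot p_j$. Then choose $\Psi$ so that $\grad_X\Psi=\dot f+df(\xi)$ along
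the graph of $f$. Make these choices on a basis and extend linearly.
\end{proof}

\subsection{The lower bound}

Fix a sequence $\ep_\nu\to0$ with $\dist_{\ep_\nu}\to\dist_*$. Fix $x,y\in Y$, put
$L=\dist_*(x,y)$, and let $u$ be admissible. We will show in three steps that
$|u(x)-u(y)|\le L$.

\medskip\noindent{\it Step 1: a limiting path.}
Choose paths $c_\nu:[0,1]\to Y$ from $x$ to $y$, parametrized so that the
$g_{\ep_\nu}$-length of $c_\nu|_{[s,s']}$ is at most $L_\nu|s-s'|$, where
$L_\nu\to L$. By lemma~\ref{lem:obs}, every observable satisfies
\begin{equation}\label{path}
|O(c_\nu(s))-O(c_\nu(s'))|
\le L\,|s-s'|\max_{[s,s']}\sqrt{Q_O\circ c_\nu}+o(1),
\end{equation}
uniformly in $s,s'$.

The images of these paths in $Y'$ are equicontinuous. Otherwise, along a
subsequence, there would be intervals of length tending to zero whose images
converge in the Hausdorff sense to a connected set with more than one point. By
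(\ref{path}) all observables would be constant on that set. It would then be
finite, which is a contradiction.

So a subsequence converges uniformly to a path $c:[0,1]\to Y'$ joining the images
of $x$ and $y$. This path satisfies (\ref{path}) without the error term.

\medskip\noindent{\it Step 2: covering by regular families.}
A connected component of a fiber of $\Pl|_Y$ is connected by chains of
irreducible curves. The normalization of such a curve is a regular family with
$g_0=0$. Hence $u$ descends to a continuous function on $Y'$.

We claim that $Y'$ is covered by the images of finitely many regular families on
which $g_0$ is positive definite. Let $W\subset Y'$ be closed and irreducible,
and choose an irreducible subvariety of $Y$ of the same dimension mapping onto
$W$. On a dense Zariski open subset $T$ of this subvariety, the following hold:
\begin{itemize}
\item $T$ is smooth;
\item the zero loci of the $P_i$ in $T\times\Sigma$ are divisors, and their
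reduced union is \'etale over $T$;
\item $\Pl|_T$ is an immersion.
\end{itemize}
For the second property we remove the images of the codimension two zeros and of
the ramification locus. The third holds generically because $\Pl|_T$ is
generically finite.

Thus $T$ is a regular family. If $g_0(v)=0$, then $f$ and the $p_j$ are constant
to first order along $v$. So $d\,\Pl(v)=0$, and hence $v=0$. The image of $T$
contains a dense Zariski open subset of $W$, and the claim follows by induction
on dimension.

\medskip\noindent{\it Step 3: the estimate.}
Fix $\eta>0$ and a point $t_0$ in one of these families. Use
lemma~\ref{lem:sharp} to define a continuous map
\[
{\bf O}:Y'\to T^*_{t_0}T,\qquad{\bf O}(y')(v)=O_v(y').
\]
Its restriction to $T$ is smooth, and its differential at $t_0$ is an isometry.
So for $t,t'$ in a small compact neighborhood ${\cal W}$ of $t_0$, the
$g_0$-distance from $t$ to $t'$ is at most $(1+\eta)|{\bf O}(t)-{\bf O}(t')|$.

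Next, $Q_{O_v}$ is a quadratic form in $v$ which varies continuously on $Y'$, and
it equals $|v|^2$ at the image of $t_0$. So $Q_{O_v}\le(1+\eta)^2|v|^2$ on an open
neighborhood ${\cal N}\subset Y'$ of that point. Shrink ${\cal W}$ so that its
image lies in ${\cal N}$.

Suppose that $c(s)$ and $c(s')$ lie in the image of ${\cal W}$. If $|s-s'|$ is
below a threshold depending only on ${\cal W}$, ${\cal N}$ and $c$, then uniform
continuity gives $c([s,s'])\subset{\cal N}$. Using admissibility and then step~1,
\begin{equation}\label{local}
|u(c(s))-u(c(s'))|\le(1+\eta)\,|{\bf O}(c(s))-{\bf O}(c(s'))|
\le(1+\eta)^2L\,|s-s'| .
\end{equation}

Countably many sets ${\cal W}$ cover the families of step~2. Therefore $[0,1]$ is
a countable disjoint union of Borel sets, on each of which (\ref{local}) holds
for all pairs $s,s'$. It follows that $u(c([0,1]))$ has Lebesgue measure at most
$(1+\eta)^2L$. Since $u\circ c$ is continuous, this set contains the interval
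between $u(x)$ and $u(y)$. Letting $\eta\to0$ gives $|u(x)-u(y)|\le L$.

\medskip
Together with (\ref{upper}), this shows that $\dist_*=\dist_0$. Every
subsequential limit is the same, so $\dist_\ep\to\dist_0$ uniformly.

By step~2, $\dist_0$ descends to $Y'$. If $\dist_0(x,y)=0$, then all observables
are constant on the path $c$ of step~1. That path is then constant, so $x$ and
$y$ have the same image in $Y'$. Thus $\dist_0$ is a continuous metric on the
compact space $Y'$, and so it induces the usual topology. This completes the
proof of theorem~\ref{thm1}.

\subsection{Genus zero}

Now let $\Sigma={\bf P}^1$, so that $\HQ$ is smooth. Let $H\subset\HQ$ be the open
set of honest maps, and let $\dist_H$ be its Riemannian distance for the $L^2$
metric. Since $H$ is a regular family, $\dist_0\le\dist_H$ on $H$.

Conversely, fix $x\in H$ and $M>0$, and put $u=\min(\dist_H(x,\cdot),M)$. On $H$
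this function satisfies (\ref{star}) with $U=U_0$. Since $U_0$ is
plurisubharmonic, $\nabla u$ is square integrable up to the boundary. The
boundary has real codimension at least two, so $u\in W^{1,2}(\HQ)$, and
(\ref{star}) holds on $\HQ$ in the sense of measures. By (\ref{morrey}) and
lemma~\ref{lem:pot}, $u$ extends continuously to $\HQ$.

In a chart, convolve both $u$ and $U_0$ with the same mollifier. By Jensen's
inequality, the resulting smooth functions satisfy (\ref{star}) pointwise. Pull
them back to any regular family, which may lie in the boundary, and remove the
mollifier. By the second property in section~\ref{sec:upper}, $u$ is admissible.
As $M$ is arbitrary, $\dist_0\ge\dist_H$ on $H$.

So $H$ embeds isometrically as a dense subset of the compact space
$(Z,\dist_0)$, which is therefore its completion.

Finally, put $m=\dim\HQ$. By \cite{bt}, uniform convergence of continuous
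plurisubharmonic potentials implies weak convergence of Monge--Amp\`ere
measures, and the measure of a bounded potential gives no mass to proper
analytic subsets. So $\omega_\ep^m/m!$ converges weakly to the volume measure of
$H$. This completes the proof of theorem~\ref{thm2}.

As a consistency check, (\ref{fiber}) now gives
\[
{\rm Vol}(H)=\frac{(\pi|\Sigma|)^m}{m!}\int_{\HQ}
\Big(\sum_ir_i\,c_1\big(E_i^\vee|_{\HQ\times{\rm pt}}\big)\Big)^m .
\]
For $X={\bf P}^{N-1}$ this is $(\pi r|\Sigma|)^m/m!$, in agreement with
\cite{bap,spe,liu2}.

\section{Examples}\label{sec:ex}

\subsection{Degree one maps}

Consider degree one maps ${\bf P}^1\to G(2,N)$. The moduli space was found in
\cite{ds} as a quotient of dimension $3N-4$ by the automorphisms of
${\cal O}\oplus{\cal O}(1)$.

A boundary point consists of a plane $S\subset{\bf C}^N$, a point $p\in{\bf P}^1$,
and a line in $S$. The sheaf $E$ consists of the sections of $S\otimes{\cal O}$
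whose value at $p$ lies in that line. The line is the internal orientation of
the vortex, and the baryons do not depend on it. So $\Pl$ contracts a
${\bf P}^1$ bundle over $G(2,N)\times{\bf P}^1$.

By theorem~\ref{thm1}, these ${\bf P}^1$'s shrink to points and nothing else is
identified. In particular the position $p$ survives, as a particle of mass
$\pi r$.

We can check the collapse in cohomology. On the product of one such ${\bf P}^1$
with $\Sigma$, the bundle $E$ is the kernel of a surjection
${\cal O}^2\to{\cal O}_{{\bf P}^1\times p}(1)$. It has ${\rm ch}_2(E)=-1$, and
$c_1(E)$ is pulled back from $\Sigma$. By (\ref{fiber}), the ${\bf P}^1$ has area
exactly $2\pi^2\ep^2$.

\subsection{Duality}

Taking annihilators gives a biholomorphism
\[
F(k_1,\dots,k_n,N)\cong F(N-k_n,\dots,N-k_1,N),
\]
discussed in \cite[section 2.4]{ds}. It is an isometry if we reverse the order of
the $r_i$, and it reverses the order of the $d_i$. So the two spaces of honest
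maps from ${\bf P}^1$ are isometric. By theorem~\ref{thm2}, the moduli spaces of
the two gauge theories have isometric limits.

At finite coupling they are generally different. For $G(k,N)$ in degree $d$, the
fixed locus of the maximal torus of $U(N)$ is a disjoint union of products
${\bf P}^{a_1}\times\cdots\times{\bf P}^{a_k}$. There is one product for each
coordinate $k$-plane and each way of writing $d=a_1+\cdots+a_k$ with $a_l\ge0$.
Hence the Quot scheme has Euler characteristic
\[
\binom Nk\binom{d+2k-1}{d}.
\]
For $d>0$ and $2k\ne N$, the two moduli spaces are therefore not homeomorphic.

For example, ${\bf P}^2$ is described both by a $U(1)$ theory and by a $U(2)$
theory, each with three flavors. In degree one, their moduli spaces are
${\bf P}^5$ and a fivefold of Euler characteristic $12$. As $e\to\infty$, the
second collapses a divisor onto ${\bf P}^2\times{\bf P}^1$, and both converge to
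the same metric on ${\bf P}^5$.

\subsection{Complete intersections}

Let $X_0\subset X$ be cut out by polynomials in the baryons, as are the
Calabi--Yau's in \cite[section 4.1]{ds}. In the geometric phase, the moduli space
is the locus in $\HQ$ on which those polynomials vanish identically along
$\Sigma$. It is typically singular and reducible, which is why we allowed such
$Y$ in theorem~\ref{thm1}.

The defining condition is just $f(\Sigma)\subset X_0$, so this locus is a union
of fibers of $\Pl$. Each of its connected components therefore converges to the
corresponding component of
\[
\{(f,D)\in Z: f(\Sigma)\subset X_0\},
\]
with the metric determined by (\ref{g0}). This includes components made up
entirely of configurations with pointlike instantons.

\section{Conclusions}

In this paper we have found the infinite-coupling limits of the linear sigma
model moduli spaces of flag manifolds and their complete intersections. At large
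finite coupling these spaces are hyperquot schemes and their subvarieties, as
proposed in \cite{ds}. In the limit, a pointlike instanton keeps its position
and its multiplicities but loses its internal orientation, and the result is
Drinfeld's space. On the sphere, the limit for a flag manifold is the completion
of the nonlinear sigma model moduli space, so it does not depend on which of the
two dual gauge theories is used.

Our results concern the classical moduli space metric at fixed
Fayet--Iliopoulos parameters. We have obtained a power rate of convergence for
the K\"ahler potentials but no rate for the distances, and we have not addressed
convergence of the curvature.

\end{document}
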